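\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\baire}{\mathcal{N}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{\mathbin{{}^\frown}}
\newcommand{\setdef}{\;|\;}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\powerset}{\mathcal{P}}

\title{Complexity of the existence of Borel mad families}
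\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E15, 03E05, 03E35}
\keywords{maximal, almost disjoint, Borel ideal, analytic, complete, independence}

\begin{document}

\begin{abstract}
We show that it is $\mathbf\Sigma^1_3$-complete to decide whether a Borel ideal admits an infinite analytic maximal almost disjoint family. For one explicit Borel ideal the existence of such a family is independent of ZFC, and for another it is equivalent to the existence of $0^\sharp$. Hence the Borel ideals satisfying Mathias' theorem have no absolute characterization. This settles in the negative a problem of Bakke Haga, Schrittesser and T\"ornquist and a question of He, Luo and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{A}
By a theorem of Mathias \cite{mathias}, no infinite maximal almost disjoint family of subsets of $\nat$ is analytic. For eventually different functions the opposite is true: Horowitz and Shelah \cite{hs} found a Borel maximal family, and Schrittesser \cite{compactness} determined exactly which product spaces carry a compact one. One would like a criterion that tells, for a given notion of almost disjointness, which of the two behaviours occurs. The usual setting for this problem is the following.

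\begin{dfn}
Let $\cJ$ be an ideal on a countable set, and call the sets outside $\cJ$ \emph{positive}. A \emph{$\cJ$-mad family} is a family $\cA$ of positive sets such that any two distinct members intersect in a set from $\cJ$, and every positive set has positive intersection with some member.
\end{dfn}

Bakke Haga, Schrittesser and T\"ornquist \cite{hst} extended Mathias' theorem to $\Fin\otimes\Fin$ and its transfinite iterates. They posed the problem of characterizing the Borel ideals to which it extends. It does not extend to all of them, since the density zero ideal has a countably infinite mad family \cite{fs}. Recently He, Luo and Zhang \cite[Question~7.7(2)]{hlz} asked for a good characterization of the analytic ideals with no infinite, or no uncountable, analytic mad family.

Our main result is that, already for Borel ideals, the property is as complicated as its definition allows.

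\begin{thm}\label{t.main}
For every $\Sigma^1_3$ formula $\varphi(a)$ one can define ideals $\cJ_a$ on $\nat\times\nat$, for $a\in{}^\nat\nat$, such that \textup{ZFC} proves the following. The relation $A\in\cJ_a$ is $\Delta^1_1$, no $\cJ_a$ has a countably infinite mad family, and for every $a$ these statements are equivalent:
\begin{enumerate}
\item\label{m.phi} $\varphi(a)$ holds;
\item\label{m.borel} there is an uncountable Borel $\cJ_a$-mad family;
\item\label{m.analytic} there is an infinite analytic $\cJ_a$-mad family.
\end{enumerate}
\end{thm}

\begin{cor}\label{c.main}
The following hold, and remain true if `infinite' is replaced by `uncountable' or `analytic' by `Borel'.
\begin{enumerate}
\item The set of Borel codes for ideals with an infinite analytic mad family is $\mathbf\Sigma^1_3$-complete.
\item There is a $\Delta^1_1$ ideal which has an infinite analytic mad family if and only if there is a nonconstructible real. So if \textup{ZFC} is consistent, it does not decide whether Mathias' theorem holds for this ideal.
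\item There is a $\Delta^1_1$ ideal which has an infinite analytic mad family if and only if $0^\sharp$ exists.
\end{enumerate}
\end{cor}

In particular no $\mathbf\Sigma^1_2$ or $\mathbf\Pi^1_2$ condition characterizes the ideals in question. This excludes, for example, any dichotomy stating that such a family exists (or fails to exist) exactly when some restriction of the ideal to a positive set is Kat\v etov above one of countably many given Borel ideals. The use of complexity to rule out dichotomies follows Todor\v cevi\'c and Vidny\'anszky \cite{tv}.

\medskip

\paragraph{B}
We work in ZFC and refer to \cite{kechris,moschovakis} for descriptive set theory. We write $\baire$ for Baire space, identify $n$ with $\{0,\dots,n-1\}$, and give $\powerset(\nat)$ the topology of Cantor space. The set of infinite branches of a tree $T$ is $[T]$, and $A\subseteq^*B$ means that $A\setminus B$ is finite. Ideals are proper and contain all finite sets.

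For $A\subseteq\nat\times\nat$ let $A(n)=\{i\setdef(n,i)\in A\}$ be its $n$th \emph{column}. For an ideal $\cI$ on $\nat$, the ideal $\Fin\otimes\cI$ consists of those $A$ with $A(n)\in\cI$ for all but finitely many $n$. For $Y\subseteq\nat$ put
\[
\mu(Y)=\sum_{i\in Y}\frac1{i+1},
\]
and call $Y$ \emph{light} if $\mu(Y)<\infty$ and \emph{heavy} otherwise.

Two classical theorems are used repeatedly. The first is the Lusin--Novikov theorem \cite[18.10]{kechris}: a Borel set with countable sections has Borel projection and is a countable union of graphs of partial Borel functions. If the set is $\Delta^1_1$, so is its projection \cite[Section~4F]{moschovakis}. The second is Mazur's theorem \cite{mazur}: every $F_\sigma$ ideal has the form $\{Y\setdef\phi(Y)<\infty\}$ for a lower semicontinuous submeasure $\phi$.

\medskip

\paragraph{C}
Section~\ref{s.lemma} supplies the building block: a family of subsets of a given heavy set whose members carry arbitrary real labels. Section~\ref{s.two} contains a sufficient condition for the absence of analytic mad families, and a fixed point lemma which will produce Borel ones. In Section~\ref{s.main} we nest the building block inside itself, so that successive labels act as the quantifiers of $\varphi$, and prove Theorem~\ref{t.main}. The corollary is derived in Section~\ref{s.cor}, and Section~\ref{s.q} lists some questions.

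\section{The main lemma}\label{s.lemma}

\begin{lem}\label{l.main}
One can assign to each heavy $X\subseteq\nat$ a tree $T_X$ on a countable set, and to each $x\in[T_X]$ a heavy set $S_x\subseteq X$ and a \emph{label} $\lambda(x)\in\baire$, with the following properties. Let $\cL_X$ be the ideal on $X$ generated by the light subsets of $X$ and the sets $S_x$ for $x\in[T_X]$.
\begin{enumerate}
\item\label{l.ad} If $x,x'\in[T_X]$ are distinct, then $S_x\cap S_{x'}$ is light.
\item\label{l.fsigma} $\cL_X$ is $F_\sigma$ and $X\notin\cL_X$.
\item\label{l.dense} If $Y\subseteq X$, $Y\notin\cL_X$ and $c\in\baire$, there is $x\in[T_X]$ with $S_x\subseteq Y$ and $\lambda(x)=c$.
\item\label{l.uniform} $S_x$ and $\lambda(x)$ are uniformly recursive in $x$, and the relations $x\in[T_X]$ and $Y\in\cL_X$ are arithmetical. There is a Borel map $(X,c)\mapsto\xi(X,c)\in[T_X]$ with $\lambda(\xi(X,c))=c$.
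\end{enumerate}
\end{lem}

Each $S_x$ will be a union of finite pieces, and every piece has a type which records the pieces before it. Pieces of different types are nearly disjoint, yet each type occurs inside every heavy subset of $X$. These two features are borrowed from the special sequences of Gowers and Maurey \cite{gm} and the asymptotic sets of Odell and Schlumprecht \cite{os}.

Fix a heavy set $X$ for the rest of the section.

\begin{dfn}\label{d.tools}
\begin{enumerate}[(A)]
\item Partition $\nat$ into consecutive intervals $\Delta_0,\Delta_1,\dots$, each as short as possible subject to $\mu(X\cap\Delta_n)\geq1$ and $\max\Delta_n\geq4^{n+1}$. Let $r_n=\min\Delta_n$. Then $r_n\geq n$, and every point of $\Delta_n$ has measure at most $4^{-n}$.

\item Let $\Gamma_m$ be the union of the real intervals $[2^{-j},2^{-j+1}]$, where $j$ ranges over the positive odd multiples of $2^{m+2}$. A finite set $G\subseteq X$ is \emph{$m$-regular} if each nonempty $G\cap\Delta_n$ has measure in $\Gamma_m$. A \emph{piece of type $m$} is an $m$-regular set $F$ with $\min F\geq r_m$ and $1\leq\mu(F)\leq2$.

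\item Consider finite or infinite sequences $t=((F_0,i_0),(F_1,i_1),\dots)$, where each $F_l$ is a nonempty finite subset of $\nat$ and $i_l\in\nat$. Let $S_t=\bigcup_lF_l$ and $\lambda(t)=(i_0,i_1,\dots)$. Fix, independently of $X$, a recursive injection $t\mapsto m(t)$ from the finite such sequences into $\nat$, with $m(t)$ larger than every number occurring in $t$. Let $S^m_t$ be the union of those $F_l$ for which $m(t\res l)>m$.

\item\label{d.tree} Define $T=T_X$ by recursion on the largest element of $S_t$. Put $\emptyset\in T$. Put $t\conc(F,i)\in T$ if and only if $t\in T$, $F$ is a piece of type $m(t)$, and
\begin{equation}\label{e.rule}
\mu\big(F\cap S_s^{m(t)}\big)\leq5\cdot2^{-m(t)}
\end{equation}
for all $s\in T$ such that $S_s\subseteq\max F$.
\end{enumerate}
\end{dfn}

\begin{rem}\label{r.basic}
\begin{enumerate}[1.]
\item The pieces of a node of $T$ follow one another in increasing order, and no $\Delta_n$ meets two of them. A piece containing a number $\geq M$ is followed only by pieces of type $>M$. In particular the types increase strictly.
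\item If $t$ is an initial segment of $s\in T$, then $S_t$ and $S_s$ agree below $m(t)$.
\item The type of a piece in a node determines the initial segment preceding it.
\item Condition \eqref{e.rule} does not depend on the last label entry of $s$, and all other numbers in $s$ are below $\max F$. Hence $T_X$ is recursive in $X$, uniformly.
\end{enumerate}
\end{rem}

\noindent
{\it Proof of Lemma~\ref{l.main}.}
We begin with the two properties of types.

\begin{claim}\label{c.types}
\begin{enumerate}[(a)]
\item If $F$ and $F'$ are pieces of types $m<m'$, then $\mu(F\cap F')\leq2^{-m}$.
\item For every $m$ and $\alpha>0$, each heavy $Y\subseteq X$ contains an $m$-regular set $G$ with $\alpha\leq\mu(G)\leq2\alpha$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) An odd multiple of $2^{m+2}$ and a multiple of $2^{m+3}$ differ by at least $2^{m+2}\geq m+4$. So of two numbers from $\Gamma_m$ and $\Gamma_{m'}$, the smaller is at most $2^{-m-3}$ times the larger. Summing over the intervals $\Delta_n$ gives $\mu(F\cap F')\leq2^{-m-3}(\mu(F)+\mu(F'))\leq2^{-m}$.

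(b) Let $Q=2^{m+3}$ and $\alpha_n=\min\{\mu(Y\cap\Delta_n),\alpha,1\}$. The sum of the $\alpha_n$ diverges, and it still diverges when restricted to those $n>Q$ with $\alpha_n\geq2^{-n}$. For such an $n$ let $j$ be the least positive odd multiple of $2^{m+2}$ with $2^{-j+1}\leq\alpha_n$. Then
\[
2^{-j}>2^{-Q-1}\alpha_n\geq4^{-n}.
\]
Adding one point at a time, we find $G_n\subseteq Y\cap\Delta_n$ with $\mu(G_n)\in[2^{-j},2^{-j+1}]$. Thus $\mu(G_n)\leq\alpha$ and $\sum\mu(G_n)=\infty$. Let $G$ be the shortest initial union of the $G_n$ with measure at least $\alpha$.
\end{proof}

\begin{claim}\label{c.overlap}
Let $s,s'\in T$ and $M\in\nat$. The sum of $\mu(F\cap F')$, over all pieces $F$ of $s$ and $F'$ of $s'$ whose types are distinct and greater than $M$, is at most $12\cdot2^{-M}$.
\end{claim}
\begin{proof}
Let $F$ be a piece of $s$, of type $m$. We check that $\mu(F\cap S^m_{s'})\leq6\cdot2^{-m}$. The pieces of $s'$ lying below $\max F$ form an initial segment of $s'$, to which \eqref{e.rule} applies. The next piece, if its type exceeds $m$, contributes at most $2^{-m}$ by Claim~\ref{c.types}(a). The later pieces lie above $\max F$. The same bound holds with $s$ and $s'$ interchanged. Charge each pair to its piece of smaller type and sum over $m>M$.
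\end{proof}

This gives \eqref{l.ad}. Let $t$ be the longest common initial segment of the branches $x\neq x'$. They have no type $>m(t)$ in common, and only finitely many pieces of type $\leq m(t)$. So $S_x\cap S_{x'}$ is light by Claim~\ref{c.overlap}.

Let $\cK$ be the closure of $\{S_s\setdef s\in T\}$ in $\powerset(\nat)$. It is compact and contains every $S_x$.

\begin{claim}\label{c.compact}
Each $Z\in\cK$ is either light or of the form $S_x$ with $x\in[T]$.
\end{claim}
\begin{proof}
Let $S_{s_n}\to Z$. After passing to a subsequence, one of three cases holds.
\begin{itemize}
\item The $s_n$ are all equal. Then $Z$ is finite.
\item There is $x\in[T]$ each of whose initial segments is an initial segment of almost all $s_n$. Then $Z=S_x$.
\item There are $t\in T$ and pairwise distinct immediate successors $t_n$ of $t$ with $t_n\subseteq s_n$. Then $m(t_n)\to\infty$, so $S_{t_n}\to Z$ and $\mu(Z)\leq\mu(S_t)+2$.\qedhere
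\end{itemize}
\end{proof}

By this claim and compactness, a set $Y\subseteq X$ belongs to $\cL_X$ if and only if
\[
(\exists k)(\forall n)(\exists s_1,\dots,s_k\in T)\quad
\mu\big((Y\cap n)\setminus(S_{s_1}\cup\dots\cup S_{s_k})\big)\leq k.
\]
So $\cL_X$ is $F_\sigma$, and the relation $Y\in\cL_X$ is arithmetical. For each branch $x$ we have $\mu(S_x\cap\Delta_n)\to0$, because $\max\Gamma_m\to0$. As $\mu(X\cap\Delta_n)\geq1$, it follows that $X\notin\cL_X$. This proves \eqref{l.fsigma}.

The main point is that rule \eqref{e.rule} always leaves room for a further piece.

\begin{claim}\label{c.room}
If $Y\subseteq X$, $Y\notin\cL_X$ and $t\in T$, there is $F\subseteq Y$ such that $t\conc(F,i)\in T$ for all $i$.
\end{claim}
\begin{proof}
Let $m=m(t)$, $N=2^m$ and $K=3\cdot4^m$. Choose $M>m$ with $12\cdot2^{-M}K^2\leq1$.

First choose $M=n_0<n_1<\dots<n_N$ so that each of the intervals $R_j=[r_{n_j},r_{n_{j+1}})$, for $j<N$, has the following property.
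\begin{quote}
$(*)$ Whenever $Z$ is a union of at most $NK$ sets from $\cK$, the set $(Y\cap R_j)\setminus Z$ contains an $m$-regular set with measure in $[1/N,2/N]$.
\end{quote}
To find $n_{j+1}$ from $n_j$, note that $Y\setminus(Z\cup r_{n_j})$ is heavy for every such $Z$, by Claim~\ref{c.compact}. It therefore contains a finite set as required, by Claim~\ref{c.types}(b). Being disjoint from a given finite set is an open condition on $Z$, so compactness of $\cK^{NK}$ gives a common bound.

The \emph{$j$-past} of $s\in T$ is the longest initial segment of $s$ whose pieces all lie below $\min R_j$. Say that $s$ \emph{hits} a set $G$ if $\mu(G\cap S^M_s)>4^{-m}$.

We claim that if $G\subseteq R_j$ and $\mu(G)\leq2$, the nodes hitting $G$ have fewer than $K$ distinct $j$-pasts. Suppose $s$ and $s'$ have pieces of the same type, both meeting $G$. These pieces follow the same initial segment and neither lies below $\min R_j$, so $s$ and $s'$ have the same $j$-past. Hence for nodes with different $j$-pasts, Claim~\ref{c.overlap} gives
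\[
\mu(G\cap S^M_s\cap S^M_{s'})\leq12\cdot2^{-M}\leq K^{-2}.
\]
Thus $K$ nodes hitting $G$, with distinct $j$-pasts, would force $\mu(G)>K4^{-m}-1=2$.

Now choose $G_{N-1},G_{N-2},\dots,G_0$, in this order. By $(*)$ and the preceding paragraph, we can take $G_j\subseteq Y\cap R_j$ to be $m$-regular, of measure in $[1/N,2/N]$, and disjoint from $S_{s'}$ whenever $j<k<N$ and $s'$ is the $k$-past of a node hitting $G_k$. The union $F$ of the $G_j$ is a piece of type $m$.

We verify \eqref{e.rule} for an arbitrary $s\in T$, by splitting $F\cap S^m_s$ into four parts.
\begin{itemize}
\item Since $\min F\geq M$, at most one piece of $s$ with type in $(m,M]$ meets $F$. It contributes at most $2^{-m}$, by Claim~\ref{c.types}(a). It remains to estimate $F\cap S^M_s$.
\item The sets $G_j$ not hit by $s$ contribute at most $N4^{-m}=2^{-m}$ together.
\item If $s$ hits some $G_j$, let $G_k$ be the last such set. It contributes at most $2/N=2\cdot2^{-m}$.
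\item The sets $G_j$ with $j<k$ lie below $\min R_k$ and avoid the $k$-past of $s$. So they can meet only the first piece of $s$ after its $k$-past. If that piece has type $>M$, it contributes at most $2^{-m}$, again by Claim~\ref{c.types}(a).
\end{itemize}
The total is at most $5\cdot2^{-m}$.
\end{proof}

Given $Y$ and $c$ as in \eqref{l.dense}, apply Claim~\ref{c.room} repeatedly, using $c(l)$ as the $l$th label entry. This yields the required branch. Taking $Y=X$ and always the first available piece in a fixed enumeration defines $\xi(X,c)$. Together with Remark~\ref{r.basic}, this completes \eqref{l.uniform}.
\hfill\qed{\tiny Lemma~\ref{l.main}.}

\begin{rem}\label{r.hst}
By \eqref{l.ad}--\eqref{l.dense}, the sets $S_x$ for $x\in[T_\nat]$ form an infinite analytic mad family for the ideal of light sets. The arXiv version of \cite{hst} states that no $F_\sigma$ ideal has such a family, so that statement is too general. We use no result from \cite{hst}. The special case of their theorem on Fubini sums that we need is proved from scratch in Lemma~\ref{l.none}.
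\end{rem}

\section{Two further lemmas}\label{s.two}

The first lemma will be applied when $\varphi(a)$ fails. Its proof adapts the tree arguments of \cite{tornquist,hst}.

\begin{lem}\label{l.none}
Let $\cI$ be an ideal on $\nat$ such that every positive set has a positive subset $W$ for which $\cI\cap\powerset(W)$ is $F_\sigma$. Then there is no infinite analytic $(\Fin\otimes\cI)$-mad family.
\end{lem}
\begin{proof}
Suppose $\cA$ is one, and let $f\colon\baire\to\cA$ be a continuous surjection. Take distinct $A_0,A_1,\ldots\in\cA$ and pairwise disjoint infinite sets $D_i\subseteq\{n\setdef A_i(n)\notin\cI\}$. For every $n$ choose $W_n\notin\cI$ on which $\cI$ is $F_\sigma$, with $W_n\subseteq A_i(n)$ if $n\in D_i$. Let $\phi_n$ be a lower semicontinuous submeasure defining $\cI$ on $W_n$.

A \emph{condition} is a pair $(C,D)$ with $C\subseteq\nat\times\nat$ and $D\subseteq\nat$ such that
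\begin{itemize}
\item $C(n)\subseteq W_n$ and $C(n)\notin\cI$ for all $n$, and
\item there are infinitely many $B\in\cA$ for which $\{n\in D\setdef C(n)\subseteq^*B(n)\}$ is infinite.
\end{itemize}
The set with columns $W_n$, paired with $\nat$, is a condition. Write $(C',D')\leq(C,D)$ if $D'\subseteq^*D$ and $C'(n)\subseteq^*C(n)$ for all $n$. Shrinking columns to positive subsets always produces a condition. If $(C,D)$ is a condition and $D$ is split into finitely many parts, then $C$ forms a condition with one of the parts.

\begin{claim}\label{c.sigma}
Every descending sequence of conditions $(C^k,D^k)$ has a lower bound.
\end{claim}
\noindent{\it Proof of claim.}
We may assume $D^0\supseteq D^1\supseteq\cdots$. For each $n$, choose finite subsets of $C^0(n)\cap\dots\cap C^k(n)$ with $\phi_n$-value at least $k$, for $k\in\nat$, and let $C(n)$ be their union. Then $C(n)$ is positive and almost contained in each $C^k(n)$. Hence every $(C,D^k)$ is a condition.

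We recursively find distinct $B_i\in\cA$ and infinite sets $E_i$, each almost contained in every $D^k$, such that $C(n)\cap B_i(n)\notin\cI$ for $n\in E_i$. Suppose $B_j$ has been found for $j<i$. For each $k$, some $B\in\cA$ different from these satisfies $C(n)\subseteq^*B(n)$ for infinitely many $n\in D^k$. Almost all such $n$ satisfy
\[
C(n)\cap B_j(n)\in\cI\quad\text{for all }j<i.
\]
So there is an infinite set $D'$ of numbers with this last property which is almost contained in every $D^k$. By maximality there is $B_i\in\cA$ such that $E_i=\{n\in D'\setdef C(n)\cap B_i(n)\notin\cI\}$ is infinite. This $B_i$ differs from the earlier $B_j$.

Shrink the $E_i$ to pairwise disjoint infinite sets with $E_i\subseteq D^i$. Replace $C(n)$ by $C(n)\cap B_i(n)$ for $n\in E_i$. Together with $\bigcup_iE_i$, this is a lower bound.
\hfill\qed{\tiny Claim~\ref{c.sigma}.}

\medskip

Let $s$ be a finite sequence of natural numbers and $E\subseteq\nat$ a finite set. Call $(s,E)$ \emph{active} for $(C,D)$ if there is $v\in\baire$ extending $s$ such that $f(v)(n)\cap C(n)\notin\cI$ for all $n\in E$ and for infinitely many $n\in D$. A stronger condition has no new active pairs, and there are only countably many pairs. So by Claim~\ref{c.sigma} we can fix a condition $(C,D)$ whose active pairs remain active for every stronger condition. From now on `active' refers to $(C,D)$.

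Suppose $(s,E)$ and $(t,E)$ are both active. We can improve them in two ways.

\smallskip
(i) \emph{There is $n\notin E$ such that $(s,E\cup\{n\})$ and $(t,E\cup\{n\})$ are active.}
Let $D_s$ be the set of $n\in D$ for which $(s,E\cup\{n\})$ is active, and define $D_t$ likewise. If $(C,D\setminus D_s)$ were a condition, $(s,E)$ would be active for it, and a witness to this would put some element of $D\setminus D_s$ into $D_s$. So it is not a condition, and neither is $(C,D\setminus D_t)$. Hence $(C,D_s\cap D_t)$ is one, and $D_s\cap D_t$ is infinite.

\smallskip
(ii) \emph{For every $k$ there are $s'\supsetneq s$ and $t'\supsetneq t$, with $(s',E)$ and $(t',E)$ active, and finite sets $G_n\subseteq W_n$ for $n\in E$, such that $\phi_n(G_n)\geq k$ and $G_n\subseteq f(v)(n)$ whenever $v$ extends $s'$ or $t'$.}
Let $v_0$ witness that $(s,E)$ is active. Replace $C(n)$ by $C(n)\cap f(v_0)(n)$ for $n\in E$. The pair $(t,E)$ is active for the resulting condition, with a witness $v_1$. For $n\in E$ the set $f(v_0)(n)\cap f(v_1)(n)\cap W_n$ is positive, so it contains a suitable $G_n$. By continuity of $f$, long enough initial segments of $v_0$ and $v_1$ serve as $s'$ and $t'$.

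\smallskip
Since $(C,D)$ is a condition, there are witnesses for $(\emptyset,\emptyset)$ with different images under $f$. So there are active pairs $(s,\emptyset)$ and $(t,\emptyset)$ such that $f$ maps the extensions of $s$ and those of $t$ to disjoint sets. Starting from these, alternate (i) and (ii), with $k\to\infty$. In the limit we obtain distinct members of $\cA$ whose intersection has infinitely many $\cI$-positive columns, a contradiction.
\end{proof}

The second lemma will be applied when $\varphi(a)$ holds. Think of $c\in\baire$ as a code for an object $\pi(c)$, and of $P_z$ as a countable set of codes in conflict with the object $z$. We want to accept a code for $z$ exactly when no code in conflict with $z$ is accepted. This is circular, but the circle can be broken by making each code carry a certificate, as is done for eventually different families in \cite{compactness}.

\begin{lem}\label{l.fix}
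Let $Z$ be a nonempty standard Borel space. There is a Borel map $\pi\colon\baire\to Z$ with the following property. For every Borel $P\subseteq Z\times\baire$ with countable sections $P_z$, there is a closed $V\subseteq\baire$ such that for all $z\in Z$,
\[
z\in\pi[V]\iff P_z\cap V=\emptyset.
\]
\end{lem}
\begin{proof}
Assume $Z$ is a Borel subset of $\baire$. By splitting coordinates, view each $c\in\baire$ as a tuple $(z^c,w^c,k^c,\vec e^{\,c})$, where $z^c,w^c,k^c\in\baire$ and $\vec e^{\,c}=(e^c_i)_{i\in\nat}$ is a sequence in $\baire$. Let $\pi(c)=z^c$ if $z^c\in Z$, and let $\pi$ take some fixed value otherwise. Fix $e^*\in\baire$ with $w^{e^*}(0)=1$.

Given $P$, the set of pairs $(z,\vec e\,)$ such that $z\in Z$ and $\vec e$ enumerates $P_z\cup\{e^*\}$, repetitions allowed, is Borel by the Lusin--Novikov theorem. It is therefore the projection of a closed set of triples $(z,\vec e,w)$ with $w(0)=0$. Let $H$ be the closed set of those $c$ for which $(z^c,\vec e^{\,c},w^c)$ is one of these triples. Note that $e^*\notin H$, and that membership of $c$ in $H$ does not depend on $k^c$.

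Define a set $U$ of finite sequences by recursion on length. Put $\sigma\in U$ if $\sigma$ has an extension in $H$ and there are no $i\in\nat$ and $l<\lh(\sigma)$ such that
\begin{itemize}
\item $\sigma$ determines that $k^c(i)=l$ and determines $e^c_i\res l$, for its extensions $c$, and
\item this sequence $e^c_i\res l$ belongs to $U$.
\end{itemize}
Let $V$ be the closed set of those $c$ all of whose initial segments lie in $U$. Then
\[
c\in V\iff c\in H\ \text{ and }\ (\forall i)\ e^c_i\res k^c(i)\notin U.
\]
If $c\in V$, then no $e^c_i$ is in $V$, so $P_{\pi(c)}\cap V=\emptyset$. Conversely, suppose $P_z\cap V=\emptyset$ and take $c\in H$ with $z^c=z$. No $e_i^c$ is in $V$, so we can alter $k^c$ to achieve $e^c_i\res k^c(i)\notin U$ for all $i$. The altered $c$ lies in $V$, and $\pi(c)=z$.
\end{proof}

\section{Proof of the main theorem}\label{s.main}

Write $\varphi(a)$ in the form
\[
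(\exists u\in\baire)(\forall y\in\baire)(\exists z\in\baire)\ \theta(a,u,y,z),
\]
where $\theta$ is $\Pi^0_1$. Since each set $S_x$ in Lemma~\ref{l.main} is heavy, that lemma can be applied to it again.

\begin{dfn}
\begin{enumerate}[(A)]
\item We define \emph{paths} $p$ and heavy sets $X_p$ by recursion. The empty sequence is a path, with $X_\emptyset=\nat$. If $p$ is a path and $x\in[T_{X_p}]$, then $p\conc x$ is a path and $X_{p\conc x}=S_x$.
\item A set $Y\subseteq\nat$ is \emph{large at $p$} if $Y\cap X_p\notin\cL_{X_p}$.
\item A path $(x_1,\dots,x_k)$ is \emph{admissible} (for $a$) if
\[
\theta\big(a,\lambda(x_1),\lambda(x_{j-1}),\lambda(x_j)\big)
\]
holds for every odd $j$ with $3\leq j\leq k$.
\item Let $\cI_a$ consist of the sets which are large at no admissible path, and let $\cJ_a=\Fin\otimes\cI_a$.
\end{enumerate}
\end{dfn}

Thus the first label of an admissible path plays the part of $u$. The later labels alternate between an arbitrary $y$ and a witness $z$ for it. Initial segments of admissible paths are admissible.

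\begin{rem}\label{r.paths}
The following are immediate from Lemma~\ref{l.main}.
\begin{enumerate}[1.]
\item $X_p$ is large at $p$, and a light set is large at no path. So $\cI_a$ is an ideal containing the light sets, and $X_p\notin\cI_a$ for admissible $p$.
\item If neither of the paths $p,q$ is an initial segment of the other, then $X_p\cap X_q$ is light.
\item If $Y\subseteq X_p$ is large at $q$, then $p$ is an initial segment of $q$. Indeed, by the previous item $p$ and $q$ are comparable, and if $q$ is a proper initial segment of $p$, then $X_p\in\cL_{X_q}$.
\item If $Y$ is large at $p$ and $c\in\baire$, there is a path $p\conc x$ with $\lambda(x)=c$ and $X_{p\conc x}\subseteq Y$. In particular $Y$ is large at $p\conc x$.
\end{enumerate}
\end{rem}

\begin{claim}\label{c.borel}
The relation $A\in\cJ_a$ is $\Delta^1_1$, and there is no countably infinite $\cJ_a$-mad family.
\end{claim}
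\begin{proof}
Consider the triples $(a,Y,p)$ such that $p$ is admissible for $a$, and $Y$ is large at $p$ but at no proper initial segment of $p$. They form an arithmetical set, whose projection is $\{(a,Y)\setdef Y\notin\cI_a\}$.

For fixed $a$ and $Y$ there are only countably many such $p$. To see this, note that $Y\cap X_q$ is heavy for every initial segment $q$ of such a $p$. Also, if $Y$ is not large at $q$, then by Lemma~\ref{l.main}\eqref{l.ad} only finitely many $x\in[T_{X_q}]$ make $Y\cap S_x$ heavy. So there are finitely many such $p$ of each length. By the Lusin--Novikov theorem the relation $Y\in\cI_a$ is $\Delta^1_1$, and hence so is $A\in\cJ_a$.

Now let $A_0,A_1,\dots$ be positive sets with pairwise intersections in $\cJ_a$. Choose $n_0<n_1<\cdots$ with $A_i(n_i)\notin\cI_a$ and $A_i(n_i)\cap A_j(n_i)\in\cI_a$ for $j<i$. The set $\bigcup_i\{n_i\}\times A_i(n_i)$ is positive and meets every $A_j$ in a set from $\cJ_a$.
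\end{proof}

\begin{claim}\label{c.false}
If $\varphi(a)$ fails, there is no infinite analytic $\cJ_a$-mad family.
\end{claim}
\begin{proof}
Call an admissible path \emph{terminal} if it has no admissible proper extension. If $p$ is terminal, then $\cI_a\cap\powerset(X_p)=\cL_{X_p}$ by Remark~\ref{r.paths}.3, and this ideal is $F_\sigma$. By Lemma~\ref{l.none} it suffices to show that each $Y\notin\cI_a$ is large at some terminal path.

Let $Y$ be large at the admissible path $p$, and assume $p$ is not terminal. If $p$ has even length, then some label $c$ occurs in an admissible one-step extension of $p$. Admissibility depends only on labels, so by Remark~\ref{r.paths}.4, $Y$ is large at an admissible path of odd length. We may thus assume that $p$ has odd length.

Let $u$ be the first label of $p$. As $\varphi(a)$ fails, there is $y$ such that $\theta(a,u,y,z)$ holds for no $z$. By Remark~\ref{r.paths}.4, $Y$ is large at some $p\conc x$ with $\lambda(x)=y$. This path is admissible and terminal.
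\end{proof}

\begin{claim}\label{c.true}
If $\varphi(a)$ holds, there is an uncountable Borel $\cJ_a$-mad family.
\end{claim}
\begin{proof}
Fix $u$ such that $(\forall y)(\exists z)\,\theta(a,u,y,z)$, and a path $p_0$ of length one with label $u$. Let $\cQ$ be the Borel set of admissible paths of odd length which begin with $p_0$. We first observe:
\begin{equation}\label{e.dense}
\text{every $\cI_a$-positive $Y\subseteq X_{p_0}$ contains $X_q$ for some $q\in\cQ$.}
\end{equation}
Indeed, $Y$ is large at some admissible $p$, which begins with $p_0$ by Remark~\ref{r.paths}.3. Using Remark~\ref{r.paths}.4 with an arbitrary label if necessary, we may assume that $p$ has even length. Let $y$ be its last label and choose $z$ with $\theta(a,u,y,z)$. Applying Remark~\ref{r.paths}.4 with the label $z$ gives $q$.

Let $Z$ be the standard Borel space of all sequences $\vec q=(q_n)_{n\in D}$, where $D\subseteq\nat$ is infinite and each $q_n\in\cQ$. Let $\pi\colon\baire\to Z$ be given by Lemma~\ref{l.fix}. For $c\in\baire$ with $\pi(c)=(q_n)_{n\in D}$, define $D^c=D$ and
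\[
p^c_n=q_n\conc\xi(X_{q_n},c)\quad(n\in D),
\qquad
A_c=\bigcup_{n\in D}\{n\}\times X_{p^c_n}.
\]
Each $p^c_n$ is admissible, since $q_n$ has odd length, and its last label is $c$. So $A_c\notin\cJ_a$, and the map $c\mapsto A_c$ is Borel.

Let $(\vec q,c)\in P$ if and only if $p^c_n$ is an initial segment of $q_n$ for infinitely many $n\in D^c\cap\dom(\vec q\,)$. The set $P$ is Borel. Its sections are countable, because each $c\in P_{\vec q}$ occurs as a label in one of the paths $q_n$. Let $V$ be the closed set given by Lemma~\ref{l.fix}. Put
\[
W=\nat\times X_{p_0},\qquad\cA=\{A_c\setdef c\in V\}.
\]

\emph{Distinct $c,c'\in V$ satisfy $A_c\cap A_{c'}\in\cJ_a$.}
Otherwise, by Remark~\ref{r.paths}.2, the paths $p^c_n$ and $p^{c'}_n$ are comparable for infinitely many $n$. They are never equal, as their last labels differ. By symmetry we may assume that $p^{c'}_n$ is a proper initial segment of $p^c_n$ for infinitely many $n$. Then $c'\in P_{\pi(c)}\cap V$, which contradicts Lemma~\ref{l.fix}.

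In particular $c\mapsto A_c$ is injective on $V$, so $\cA$ is Borel \cite[15.1]{kechris}.

\emph{Every positive $B\subseteq W$ has positive intersection with a member of $\cA$.}
By \eqref{e.dense} there is $\vec q=(q_n)_{n\in D}\in Z$ with $X_{q_n}\subseteq B(n)$ for all $n\in D$. If some $c\in V$ belongs to $P_{\vec q}$, then $X_{q_n}\subseteq A_c(n)\cap B(n)$ for infinitely many $n$, so $A_c\cap B$ is positive. If not, then $\vec q=\pi(c)$ for some $c\in V$, by Lemma~\ref{l.fix}. In that case $A_c\subseteq B$.

\emph{$\cA$ is infinite.}
Each column of each $A_c$ lies in $\cL_{X_{p_0}}$. So after removing finitely many members of $\cA$ from $W$, every column is still large at $p_0$. The remaining set is positive, and therefore meets a further member positively.

Finally, the complement of $W$ is positive, since its columns are large at the empty path. Adding it to $\cA$ gives an infinite Borel $\cJ_a$-mad family, which is uncountable by Claim~\ref{c.borel}.
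\end{proof}

Claim~\ref{c.true} shows that \eqref{m.phi} implies \eqref{m.borel}, which trivially implies \eqref{m.analytic}. Claim~\ref{c.false} shows that \eqref{m.analytic} implies \eqref{m.phi}. With Claim~\ref{c.borel}, this proves Theorem~\ref{t.main}.\qed

\section{Proof of the corollary}\label{s.cor}

We identify $\nat\times\nat$ with $\nat$.

(1) Being a Borel code for an ideal $\cJ$ is a $\Pi^1_1$ property. Suppose we are also given a code for an analytic or Borel set $\cA$. The statement that the members of $\cA$ are positive and intersect pairwise in sets from $\cJ$ is $\Pi^1_1$. Maximality is $\Pi^1_2$, and so are the statements that $\cA$ is infinite and that it is uncountable. Hence each of the sets of codes in question is $\Sigma^1_3$.

For hardness, apply Theorem~\ref{t.main} to a formula defining a $\mathbf\Sigma^1_3$-complete set. As the relation $A\in\cJ_a$ is Borel, there is a continuous map sending $a$ to a Borel code for $\cJ_a$. This map is the required reduction.

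(2) The statement $u\in L$ is $\Sigma^1_2$, so the existence of a nonconstructible real is a $\Sigma^1_3$ sentence. Apply Theorem~\ref{t.main} to it. The sentence is false in $L$ and true after adding a Cohen real.

(3) The statement $u=0^\sharp$ is $\Pi^1_2$ (see \cite[\S14]{kanamori}), so the existence of $0^\sharp$ is a $\Sigma^1_3$ sentence, and Theorem~\ref{t.main} applies again.\qed

\section{Questions}\label{s.q}

\begin{enumerate}[1.]
\item We made no attempt to minimize the Borel rank of $\cJ_a$. What is the least rank at which Theorem~\ref{t.main} holds? In particular, is the existence of an infinite analytic mad family absolute for $F_\sigma$ ideals?
\item Does every tall $F_\sigma$ P-ideal have an infinite Borel mad family?
\item If a Borel ideal has an uncountable analytic mad family, must it have an uncountable compact one?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{hst} K.~Bakke Haga, D.~Schrittesser, and A.~T\"ornquist, \emph{Maximal almost disjoint families, determinacy, and forcing}, arXiv:1810.03016.

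\bibitem{fs} B.~Farkas and L.~Soukup, \emph{More on cardinal invariants of analytic P-ideals}, Comment. Math. Univ. Carolin. \textbf{50} (2009), 281--295.

\bibitem{gm} W.~T. Gowers and B.~Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. \textbf{6} (1993), 851--874.

\bibitem{hlz} J.~He, J.~Luo, and S.~Zhang, \emph{Ramsey property and pathological sets: almost disjointness, independence and other maximal objects}, arXiv:2604.26570.

\bibitem{hs} H.~Horowitz and S.~Shelah, \emph{A Borel maximal eventually different family}, Ann. Pure Appl. Logic \textbf{175} (2024), 103334.

\bibitem{kanamori} A.~Kanamori, \emph{The higher infinite}, 2nd ed., Springer, 2003.

\bibitem{kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{mathias} A.~R.~D. Mathias, \emph{Happy families}, Ann. Math. Logic \textbf{12} (1977), 59--111.

\bibitem{mazur} K.~Mazur, \emph{$F_\sigma$-ideals and $\omega_1\omega_1^*$-gaps in the Boolean algebras $P(\omega)/I$}, Fund. Math. \textbf{138} (1991), 103--111.

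\bibitem{moschovakis} Y.~N. Moschovakis, \emph{Descriptive set theory}, 2nd ed., American Mathematical Society, 2009.

\bibitem{os} E.~Odell and Th.~Schlumprecht, \emph{The distortion problem}, Acta Math. \textbf{173} (1994), 259--281.

\bibitem{compactness} D.~Schrittesser, \emph{Compactness of maximal eventually different families}, Bull. Lond. Math. Soc. \textbf{50} (2018), 340--348.

\bibitem{tv} S.~Todor\v cevi\'c and Z.~Vidny\'anszky, \emph{A complexity problem for Borel graphs}, Invent. Math. \textbf{226} (2021), 225--249.

\bibitem{tornquist} A.~T\"ornquist, \emph{Definability and almost disjoint families}, Adv. Math. \textbf{330} (2018), 61--73.

\end{thebibliography}

\end{document}
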